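\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand\df[1]{\textbf{\textit{#1}}}
\newcommand\C{\mathbb C}
\newcommand\A{\mathcal A}
\newcommand\K{\mathcal K}
\newcommand\M{\mathcal M}
\newcommand\HH{\mathcal H}
\newcommand\V{\mathcal V}
\newcommand\Sy{\mathcal S}
\newcommand\fa{\mathfrak a}
\newcommand\fc{\mathfrak c}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fl{\mathfrak l}
\newcommand\fm{\mathfrak m}
\newcommand\fp{\mathfrak p}
\newcommand\fs{\mathfrak s}
\newcommand\ord{\operatorname{ord}}
\newcommand\rank{\operatorname{rank}}
\newcommand\ad{\operatorname{ad}}

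\begin{document}
\title{The Classification of Properly Semi-Integrable\\ Hyperbolic Equations in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this paper we classify the hyperbolic equations
\begin{equation}\label{PDE}
F(x,y,u,u_x,u_y,u_{xx},u_{xy},u_{yy})=0
\end{equation}
which can be integrated by the method of Darboux along one family of characteristics but not along the other. The method uses the first integrals, of any differential order, of the two characteristic systems $H_1$ and $H_2$ of \eqref{PDE}. These are the \df{Darboux invariants}. In its classical form \cite{Gour1} the method requires two independent invariants for only one of the systems, since this already reduces the Cauchy problem to ordinary differential equations.

A structure theory is available when \emph{both} systems have two invariants. Anderson, Fels and Vassiliou \cite{AFV}, extending work of Vessiot \cite{Ves}, proved that the equation is then a quotient of a product of two Pfaffian systems by a finite-dimensional Lie group. The lists of Goursat \cite{Gour2} and of Zhiber and Sokolov \cite{ZS}, and the recent examples of Startsev \cite{St}, also belong to this two-sided situation. For a single family one has tests by generalized Laplace invariants \cite{AKa,JA}, Darboux's formulas for linear equations \cite{Dar}, and classical work on the special equations $u_{xy}=f$, surveyed in \cite{Gos}. To our knowledge there has been no general description of the equations themselves.

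\begin{Definition}
Equation \eqref{PDE} is \df{semi-integrable} if one characteristic system, always labelled $H_2$, has two independent invariants. Its \df{order} is the least $\kappa\ge2$ for which there are two such invariants of differential order at most $\kappa$. The equation is \df{Darboux integrable} if $H_1$ also has two independent invariants, and \df{properly semi-integrable} otherwise.
\end{Definition}

For the properly semi-integrable equations, of all orders, we shall

\smallskip\noindent{\bf[i]} find one normal form under invertible differential substitutions;

\noindent{\bf[ii]} give the classification under contact transformations; and

\noindent{\bf[iii]} show that from order 10 on, but not from order 9, they all come from linear equations.

\smallskip\noindent
We also bound the number of steps in Laplace's method for linear equations with rational coefficients. Everything is real or complex analytic, and the geometric statements are local, near generic points.

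\begin{Theorem}\label{T1}
Every properly semi-integrable equation has a partial prolongation which is isomorphic to a prolongation, with respect to $y$, of a system
\begin{equation}\label{NF}
v_x=\Phi(x,w,w_x,y,v,v_y),\qquad w_y=0 .
\end{equation}
Unless $H_2$ has three invariants of order at most 2, the function $\Phi$ can be taken independent of $w_x$.
\end{Theorem}

Partial prolongations, recalled in Section 2, are invertible differential substitutions. When $\Phi$ does not involve $w_x$, elimination of $w$ turns \eqref{NF} into a Monge--Amp\`ere equation with two first order invariants. Thus, apart from the stated exception, \emph{an equation integrable by the method of Darboux is either a group quotient in the sense of \cite{AFV} or a transform of an equation integrable by the method of Monge.}

\begin{Corollary}\label{C1}
If the second derived distribution of $H_2$ has rank 5, then two invariants for $H_2$ force two invariants for $H_1$. In particular, every semi-integrable equation of generic type, in the sense of \cite{GK}, is Darboux integrable.
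\end{Corollary}

To classify up to contact transformations we need a replacement for the Vessiot group of \cite{AFV}. Let $J^k$ be the space of $k$-jets of functions $v(y)$, with contact distribution $D$, and let $\fc$ be the Lie algebra of contact vector fields on $J^1$. For a manifold $C$, let $\Sy(C)$ consist of the vector fields $Z+\eta$ on $C\times J^1$, where $Z$ is a vector field on $C$ and $\eta\in\fc$ depends on the point of $C$. We call $Z+\eta$ \df{vertical} if $Z=0$. These fields prolong to $C\times J^k$, and they form a Lie algebra and a module over the functions on $C$. For a submodule, or a distribution, we write $\M^{(0)}=\M$ and $\M^{(j+1)}=\M^{(j)}+[\M^{(j)},\M^{(j)}]$.

\begin{Definition}\label{pair}
A \df{contact pair} over a manifold $C$ of dimension $c\le3$ consists of submodules $\K\subset\M\subset\Sy(C)$, of ranks $d$ and $d+2$, such that

\smallskip\noindent{\bf[i]} $\K$ is vertical, $[\K,\K]\subset\K$ and $[\K,\M]\subset\M$; and

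\noindent{\bf[ii]} $\M^{(1)}$ projects onto $TC$.

\smallskip\noindent
The pair is \df{infinite} if the ranks of the $\M^{(j)}$ are unbounded. It is \df{effective} if no non-zero submodule of $\K$ is stable under brackets with $\M$. Isomorphisms of pairs are given by diffeomorphisms of $C$ together with contact transformations of $J^1$ depending on the point of $C$.
\end{Definition}

\begin{Theorem}\label{T2}
For each infinite effective contact pair, the quotient
\begin{equation}\label{quot}
E=(C\times J^{k})/\K,\qquad k=d+5-c,
\end{equation}
with $H_1$ induced by $\M$ and $H_2$ by $D$, is a properly semi-integrable equation. Every properly semi-integrable equation arises in this way from a pair which is unique up to isomorphism. The number of invariants of $H_2$ of order at most 2 is $c$. If $c\ge2$ then $d=0$, and if $c\le1$ then the order of $E$ is $d+4-c$.
\end{Theorem}

For $c\ge2$ the pair is just the system \eqref{NF}. For $c=0$ it is a finite-dimensional subalgebra $\fh\subset\fc$ together with a 2-dimensional $\fh$-submodule of $\fc/\fh$, and for $c=1$ the subalgebra moves with one parameter. The subalgebras were listed by Lie, and for a given $\K$ the conditions on $\M$ in {\bf[i]} are linear.

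Call a pair \df{affine} if, up to isomorphism, all its contact fields have generating functions which are affine in $(v,v_y)$.

\begin{Theorem}\label{T3}
Let $E$ be a complex, properly semi-integrable equation of order at least 10. Then its contact pair is affine. Moreover there is a semi-integrable linear equation
\begin{equation}\label{lin}
u_{xy}+A(x,y)u_x+B(x,y)u_y+G(x,y)u=0
\end{equation}
and a differential substitution which maps its solutions onto those of $E$, each solution of $E$ being the image of a family with at most 4 parameters. There is a properly semi-integrable equation of order 9 whose pair is not affine.
\end{Theorem}

So unbounded order arises only from Laplace's problem for \eqref{lin}. Recall that its Laplace invariants are $h_0=A_x+AB-G$, $h_{-1}=B_y+AB-G$ and
\begin{equation}\label{toda}
h_{n+1}=2h_n-h_{n-1}-(\log h_n)_{xy},
\end{equation}
and that the method succeeds if some $h_N$ vanishes. The lack of a bound for $N$ is a familiar obstacle in the algorithmic theory; see \cite{Sch,Ts}. For an irreducible polynomial $P(x,y)$ involving both variables put $\ell_P=-(\log P)_{xy}$, and let $\Lambda$ be the complex span of the $\ell_P$.

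\begin{Theorem}\label{T4}
Let $h_0,h_{-1}\in\C(x,y)$, and suppose that $h_N$, $N\ge1$, is the first of $h_0,h_1,\dots$ to vanish. If $h_{-1}-h_0\notin\Lambda$, then $N$ is the only number with $N(h_{-1}-h_0)-h_0\in\Lambda$. Otherwise $h_0=\sum\mu_P\ell_P$ and $h_{-1}=\sum\nu_P\ell_P$, and either

\smallskip\noindent{\bf[i]} $N^2+N=(N+1)\mu_P-N\nu_P$ for some $P$ with $\mu_P\neq0$; or

\noindent{\bf[ii]} the $\mu_P$ are non-negative integers and $N\le\sum\mu_P\deg_xP$.

\smallskip\noindent
Consequently termination is decidable for coefficients in $\overline{\mathbb Q}(x,y)$.
\end{Theorem}

We do not classify the two-sided equations, and we do not tabulate the contact pairs of order at most 9. Theorem \ref{T4} concerns linear equations only.

The paper is organized as follows. Section 2 collects facts on hyperbolic systems and contact vector fields. Theorem \ref{T1} is proved in Section 3, Theorem \ref{T2} in Section 4, Theorem \ref{T3} in Section 5 and Theorem \ref{T4} in Section 6. Section 7 contains examples, among them the equation of order 9.

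\section{Preliminaries}

\subsection{Hyperbolic systems and partial prolongations}

The prolongation of a rank 2 distribution is the tautological rank 2 distribution on its bundle of lines. Symmetries lift to it. After $a$ prolongations, the $a$-th derived distribution is the preimage of the original one. If the latter is not integrable, the Cauchy characteristics of this preimage are the fibres. We write $H^{(\infty)}$ for the integrable closure of a distribution $H$.

A \df{hyperbolic system} (compare \cite{BGH}) is a manifold $M$ with rank 2 distributions $H_1,H_2$ such that $H=H_1\oplus H_2$ is bracket generating, $[H_1,H_2]\subset H$, and $H^{(1)}$ has rank 6. The $H_i$ are determined by $H$, as the kernels of the two degenerate members of the pencil $\Lambda^2H\to H^{(1)}/H$. By the structure equations of \cite{GK}, equation \eqref{PDE} is a 7-dimensional hyperbolic system $E$ with
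\begin{equation}\label{nondeg}
H_i^{(2)}\not\subset H^{(1)},\qquad i=1,2 .
\end{equation}
We need the following standard converse.

\begin{Lemma}\label{recog}
A 7-dimensional hyperbolic system which satisfies \eqref{nondeg} and $[H_1^{(1)},H_2^{(1)}]\subset H^{(1)}$ is a hyperbolic equation \eqref{PDE}.
\end{Lemma}
\begin{proof}
Let $\theta$ annihilate $H^{(1)}=H_1^{(1)}\oplus H_2^{(1)}$. The summands are orthogonal for $d\theta$. On $H_i^{(1)}$ this form is non-zero and vanishes on $H_i$, so its kernel is a line $\ell_i\subset H_i$. Hence $\theta$ defines a contact structure on the 5-dimensional quotient by $\ell_1\oplus\ell_2$. The distribution $H$ maps $M$ to the bundle of Lagrangian planes of this structure, which is locally the space of 2-jets of functions of two variables. The map is an immersion because $[\ell_i,H_i]$ spans $H_i^{(1)}/H_i$. Its image is the required equation.
\end{proof}

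The \df{partial prolongation} $M^{1,0}$ is the bundle of lines $\ell\subset H_1$. On it $H_1$ is replaced by its prolongation, and $H$ by the vectors projecting into $\ell\oplus H_2$. If $\ell$ is spanned by $X+tY$, each section $Z$ of $H_2$ has a unique lift $Z+\lambda\partial_t$ whose bracket with $X+tY$ lies in the new $H$. These lifts span the new $H_2$, and $M^{1,0}$ is again hyperbolic. We define $M^{0,1}$ symmetrically.

Both $(M^{1,0})^{0,1}$ and $(M^{0,1})^{1,0}$ are the bundle of pairs of lines $(\ell_1,\ell_2)$, with the same distribution $H$. They therefore coincide, and $M^{a,b}$ is defined for all $a,b\ge0$. The system $E^{a,a}$ is the usual prolongation of \eqref{PDE} to order $a+2$.

The fibres of $E^{a,b}\to E^{a,0}$ are tangent to $H_2^{(\infty)}$. So the invariants of $H_2$ of order at most $a+2$ are its first integrals on $E^{a,0}$. If $n_a$ is their number, then
\begin{equation}\label{na}
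n_0\le3,\qquad n_{a+1}\le n_a+1 .
\end{equation}
The first inequality follows from \eqref{nondeg}. The second holds because $H_2^{(\infty)}$ on $E^{a+1,0}$ projects onto $H_2^{(\infty)}$ on $E^{a,0}$.

\begin{Lemma}\label{trans}
Put $\Delta=H_2^{(\infty)}$. Then $[H_1,\Delta]\subset H_1+\Delta$. If $H_2$ has two independent first integrals, then $H_1\cap\Delta=0$.
\end{Lemma}
\begin{proof}
The sections $Z$ of $\Delta$ with $[Z,H_1]\subset H_1+\Delta$ form a Lie algebra and a module, and they include the sections of $H_2$. This proves the first claim. If $H_1\cap\Delta\ne0$, it follows that $[H_1,H_1]\subset H_1+\Delta$. Then $H_1+\Delta$ is integrable, so it equals $TM$, and $\Delta$ has codimension at most 1.
\end{proof}

By this lemma our definition of Darboux integrability agrees with that of \cite{AFV}.

\subsection{Contact vector fields}

Write $p=v_y$. The symmetries of $(J^k,D)$, $k\ge1$, are the prolonged contact fields. We identify these with their generating functions $\phi(y,v,p)$, so that
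\[
\{\phi,\psi\}=\phi\psi_v-\psi\phi_v+(\phi_y+p\phi_v)\psi_p-(\psi_y+p\psi_v)\phi_p .
\]
Let $\A\subset\fc$ be the abelian algebra of functions of $y$ alone. For $f\in\A$,
\begin{equation}\label{fphi}
\{f,\phi\}=f\phi_v+f'\phi_p .
\end{equation}
Thus two independent elements of $\A$ have centralizer $\A$, and if their brackets with $\phi$ lie in $\A$, then $\phi$ is affine in $(v,p)$. Any two independent commuting elements of $\fc$ can be brought to the form $1,y$: rectify the first, and then make an area preserving change of $(y,p)$.

\begin{Lemma}\label{wr}
Any $j\le k-i$ linearly independent elements of $\fc$ are pointwise independent modulo $D^{(i)}$ at generic points of $J^k$.
\end{Lemma}
\begin{proof}
The values on $\phi$ of the contact forms annihilating $D^{(i)}$ are the total derivatives of $\phi$ of orders $0,\dots,k-i-1$. The Wronskian of linearly independent functions is not zero.
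\end{proof}

We quote two results.

\smallskip\noindent
{\bf[a]} (\cite[Section 2]{AKr}, \cite[Theorem 6]{Kr}.) Near a generic point, a bracket generating rank 2 distribution either has a finite-dimensional symmetry algebra or is the contact distribution on some $J^k$.

\smallskip\noindent
{\bf[b]} (Lie; see the tables in \cite{Ol}.) Let $\fa\subset\fc$ be a finite-dimensional complex subalgebra which is solvable, or which has dimension at least 8 and is neither $\mathfrak{sl}_3$ nor $\mathfrak{sp}_4$. After a contact transformation, $\fa$ consists of affine functions and, with $W=\fa\cap\A$, the quotient $\fa/W$ is isomorphic to a subalgebra of $\mathfrak{gl}_2$. If $\fa$ is not solvable, then $W$ is an irreducible $\fa$-module. If $\fa$ is solvable and $\dim\fa/W=3$, one may take $\fa=\langle1,y,\dots,y^{m-1},p,yp,v\rangle$.

\section{The normal form}

The next proposition uses only one of the two conditions imposed on the first integrals in \cite{AFV}, and it applies to decomposable systems of any size. In the two-sided case the symmetries which occur in its proof are the tangential symmetries of Vassiliou \cite{Va} and Eendebak \cite{Ee}.

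\begin{Proposition}\label{split}
Let $H_1,H_2$ be distributions of any rank on $M$, with $H=H_1+H_2$ bracket generating, $[H_1,H_2]\subset H$ and $H_1\cap H_2^{(\infty)}=0$. Then locally $M=B\times L$, where $H_2$ is a bracket generating distribution $D_L$ on $L$, and $H_1$ is spanned by fields $Z+\eta_Z$. Here $Z$ runs over a bracket generating distribution $D_B$ on $B$, and $\eta_Z$ is a symmetry of $D_L$ depending on the point of $B$.
\end{Proposition}
\begin{proof}
Let $B$ be the leaf space of $\Delta=H_2^{(\infty)}$. The first part of Lemma \ref{trans} holds in any rank, so $H_1$ projects isomorphically onto a distribution $D_B$, which is bracket generating. The lift $\tilde Z\in H_1$ of a section of $D_B$ is projectable, and so
\[
[\tilde Z,H_2]\subset H\cap\Delta=H_2 .
\]
Thus these lifts, and their iterated brackets, permute the leaves and preserve $H_2$. Choose among them fields which project to a frame on $B$, and compose their flows, starting from one leaf $L$. This identifies $M$ with $B\times L$ and $H_2$ with $D_L$. A projectable field which preserves $D_L$ has the stated form.
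\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $a+2$ be the order of $E$. By Lemma \ref{trans}, Proposition \ref{split} applies to $M=E^{a,0}$. By \eqref{na}, either $\dim B=2$, or $a=0$ and $\dim B=3$. In particular $\dim L\ge4$.

The system $M^{0,b}$ is the product of $B$ with the $b$-th prolongation of $L$, and $H_1$ is spanned by the prolongations of the fields $Z+\eta_Z$. Suppose that the symmetry algebra of $D_L$ is finite-dimensional. For large $b$ it then has two independent invariants on the prolongation of $L$. These are first integrals of $H_1$, contrary to hypothesis. By {\bf[a]}, therefore, $L=J^k$ with $k\ge2$.

If $\dim B=2$, choose coordinates $(x,w)$ on $B$, and use the flow of the lift of $\partial_w$ in the trivialization so that this lift becomes $\partial_w$. Then
\[
H_1=\langle\,\partial_w,\ \partial_x+\Phi\,\rangle,
\]
where $\Phi(x,w,y,v,p)$ is a family of generating functions. If $\dim B=3$, then $D_B$ is a contact distribution, and in the same way
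\[
H_1=\langle\,\partial_{w_1},\ \partial_x+w_1\partial_w+\Phi\,\rangle
\]
with $\Phi=\Phi(x,w,w_1,y,v,p)$. In both cases $M$ is the system satisfied by the $k$-jets, with respect to $y$, of the solutions of \eqref{NF}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
If $E$ is properly semi-integrable, then $H_2^{(2)}$ on $E$ is the image of $D^{(2)}$, which has rank 4. For equations of generic type both $H_i^{(2)}$ have rank 5.
\end{proof}

\section{Contact pairs}

\subsection{The equation defined by a pair}

By Lemma \ref{wr}, $\K$ defines a foliation of rank $d$ on $C\times J^k$. Both $\M$ and $D$ descend to the 7-dimensional quotient \eqref{quot}, and $[H_1,H_2]\subset H_1+H_2$.

\begin{Lemma}\label{iseq}
If the pair is infinite, then \eqref{quot} is a hyperbolic equation.
\end{Lemma}
\begin{proof}
The module $\M^{(1)}$ has rank $d+3$, so its vertical part has rank $d+3-c=k-2$. By Lemma \ref{wr}, $\M^{(1)}$ is pointwise independent modulo $D^{(2)}$. Hence $H^{(1)}$ has rank 6 and does not contain $H_2^{(2)}$. The vertical part of $\M^{(2)}$ has rank at least $k-1$, so $H_1^{(2)}+H_2^{(1)}=TE$. Finally $[\M^{(1)},D^{(1)}]\subset D^{(1)}$. Lemma \ref{recog} now applies.
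\end{proof}

In the next two lemmas we assume only that \eqref{quot} is a hyperbolic equation.

\begin{Lemma}\label{inf}
The system $H_1$ has two independent invariants if and only if the pair is not infinite.
\end{Lemma}
\begin{proof}
We have $E^{0,b}=(C\times J^{k+b})/\K$, and the invariants of $H_1$ are the functions annihilated by $\M$. If the ranks of the $\M^{(j)}$ are bounded, there are two of them for large $b$.

If the ranks are unbounded, Lemma \ref{wr} shows that some $\M^{(j)}$ spans the tangent space modulo $D$. So there are at most two invariants for each $b$. Suppose that there are two on $E^{0,b}$. They then generate the invariants on $E^{0,b+1}$, and they are constant on the fibres of $E^{0,b+1}\to E^{0,b}$, which are tangent to $H_2$. This contradicts Lemma \ref{trans} with the indices interchanged.
\end{proof}

The first integrals of $H_2$ on $E$ are the functions on $C$, so $n_0=c$. If $c\ge2$, then $\M$ projects onto a rank 2 distribution by Definition \ref{pair}{\bf[ii]}. In that case $\K$ is the vertical part of $\M$ and is stable under $\M$, so an effective pair has $d=0$.

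\begin{Lemma}\label{order}
Let $c\le1$, and let $e$ be the rank of the largest submodule $\mathcal N\subset\K$ which is stable under $\M$. Then $E$ is semi-integrable of order $d-e+4-c$.
\end{Lemma}
\begin{proof}
Let $C_1$ be the bundle of lines in $\M/\K$. The module $\K$ acts on $\M/\K$, so it lifts to a module $\K_1\subset\Sy(C_1)$ of rank $d$, which need not be vertical. Let $\M_1\subset\Sy(C_1)$ consist of the fields which, at a line $\ell$, project into $\ell$ modulo $\K$. Then $E^{1,0}=(C_1\times J^k)/\K_1$, with $H_1$ and $H_2$ induced by $\M_1$ and $D$. On iterating we obtain
\begin{equation}\label{Ca}
E^{a,0}=(C_a\times J^k)/\K_a,\qquad \dim C_a=c+a,
\end{equation}
and $\M_a^{(a)}$ is the full preimage of $\M$. Let $\K_a^0$ be the vertical part of $\K_a$. The invariants of $H_2$ are the functions on $C_a$ annihilated by $\K_a$, so
\[
n_a=c+a-d+\rank\K_a^0 .
\]
Thus $E$ is semi-integrable. Since $\mathcal N$ acts trivially on $\M/\K$, its lift is vertical and stable under $\M_1$. By induction it lies in every $\K_a^0$.

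Now let $a$ be minimal with $n_a\ge2$, so that $n_a=2$ by \eqref{na}. By Lemma \ref{trans}, every vertical element of $\M_a$ lies in $\K_a$. The module $[\M_a,\K_a^0]$ is vertical and lies in $\M_a$, so it lies in $\K_a^0$. Hence $\K_a^0$ is stable under $\M_a^{(a)}$. It is therefore constant along the fibres of $C_a\to C$ and stable under $\M$, which means that it is the lift of $\mathcal N$. We conclude that $a=d-e+2-c$.
\end{proof}

\subsection{The pair defined by an equation}

\begin{proof}[Proof of Theorem \ref{T2}]
The preceding lemmas give the first assertion and the formulas for the order. Conversely, let $E$ be properly semi-integrable of order $a+2$, and write $E^{a,0}=B\times J^k$ as in Section 3. Let $\HH\subset\Sy(B)$ be the rank 2 module which spans $H_1$. If $a=0$, take $C=B$, $\K=0$ and $\M=\HH$.

Suppose that $a\ge1$, so that $\dim B=2$, $k=a+3$ and $c=n_0\le1$. Consider
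\[
B\times J^{k+b}=E^{a,b}=(E^{0,b})^{a,0}.
\]
Here $H_1$ is the $a$-th prolongation of a non-integrable distribution. So $H_1^{(a)}$ has rank $a+2$, and its Cauchy characteristics are the fibres over $E^{0,b}$. On the other hand $H_1^{(j)}$ is spanned by $\HH^{(j)}$, and for large $b$ a basis of $\HH^{(a+1)}$ is pointwise independent, by Lemma \ref{wr}. The bracket $\Lambda^2\HH^{(a)}\to\HH^{(a+1)}/\HH^{(a)}$ is linear over the functions on $B$. It follows that $\HH^{(a)}$ has rank $a+2$, and that
\[
\V=\{\,Z\in\HH^{(a)}\mid[Z,\HH^{(a)}]\subset\HH^{(a)}\,\}
\]
is a Lie algebra and a module of rank $a$ which spans these fibres. On $B\times J^k$ it therefore spans the fibres of $E^{a,0}\to E$.

The projection of $\V$ is a foliation of $B$. Its first integrals are those of $H_2$ on $E$, so its codimension is $c$. Choose a transversal $C$. Along $C$, let $\K$ be the vertical part of $\V$ and let $\M$ consist of the elements of $\HH^{(a)}$ tangent to $C$. Their ranks are $d=a-2+c$ and $d+2$. They satisfy Definition \ref{pair}, condition {\bf[ii]} holding because $H$ is bracket generating and $c\le1$. Moreover $k=d+5-c$ and
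\[
E=(B\times J^k)/\V=(C\times J^k)/\K .
\]
Lemma \ref{order} gives $e=0$, so the pair is effective. For all $a$, Lemma \ref{inf} shows that it is infinite.

A change of trivialization alters the pair by an isomorphism. So does a change of transversal, because the flows of $\V$ preserve $\V$ and $\HH^{(a)}$. It remains to see that the construction recovers an effective pair from its quotient \eqref{quot}. This is clear for $c\ge2$. For $c\le1$ we have $\K_a^0=0$ in \eqref{Ca}, and we may take for $B$ a transversal to the orbits of $\K_a$ in $C_a$. Then $\HH^{(a)}$ and $\V$ are the preimages of $\M$ and $\K$ under the submersion $B\to C$. Restriction to a section returns the original pair.
\end{proof}

\section{Equations of high order}

In this section we work over $\C$. By Theorem \ref{T2}, an equation of order at least 10 has $c=0$ and $d\ge6$, or else $c=1$ and $d\ge7$.

\subsection{Two lemmas on contact algebras}

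\begin{Lemma}\label{sl2}
Let $\fs\subset\fc$ be isomorphic to $\mathfrak{sl}_2$, and let $V\subset\fc$ be a 2-dimensional irreducible $\fs$-module. Then $V$ generates a finite-dimensional Lie algebra.
\end{Lemma}
\begin{proof}
Rectify a nilpotent element of $\fs$ to the function $1$. A suitable semisimple element then induces a Liouville vector field in the $(y,p)$-plane, so it can be brought to the form $v$. Note that $\ad v+1$ is the Euler operator in $(v,p)$. The third basis element is $\zeta=v^2+\epsilon(y)p^2$, and a change of $y$ makes $\epsilon$ equal to 0 or 1. The module $V$ is generated by a function which commutes with $1$ and has degree $\frac12$, that is, by some $\psi_b=b(y)\sqrt p$.

If $\epsilon=0$, a further change of $y$ makes $b=1$. Then $V=\langle\sqrt p,\,v\sqrt p\rangle$ generates $V+\langle p\rangle$.

If $\epsilon=1$, then
\[
\{\zeta,\psi_b\}=-(bv+2b'p)\sqrt p,\qquad\{\zeta,\{\zeta,\psi_b\}\}=(4b''+b)\,p^{5/2}.
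\]
So the 2-dimensional irreducible modules are the $V_b$ generated by $\psi_b$ with $4b''+b=0$. For two such functions $\{\psi_b,\psi_g\}=\frac12(b'g-bg')$ is constant, and the centralizer of $\fs$ is $\langle p\rangle$. Hence $\{V_b,V_g\}\subset\fs+\langle p\rangle$. Since $\{p,V_b\}=V_{b'}$, the space $\fs+\langle p\rangle+\sum V_b$ is a Lie algebra of dimension 8.
\end{proof}

\begin{Lemma}\label{key}
Let $\fa$ be a finite-dimensional Lie algebra of affine functions. Put $m'=\dim\fa\cap\A$, and let $W\subset\fa\cap\A$ have dimension $m\ge3$. Assume that $m'=m$, or that $m'=m+1$ and $\fa$ is solvable. If $\phi$ is not affine and $\{W,\phi\}\subset\fa+\A$, then $m=3$.
\end{Lemma}
\begin{proof}
By \eqref{fphi}, $\phi_v$ and $\phi_p$ are affine. Thus $\phi$ is a quadratic polynomial in $(v,p)$, with quadratic part $\frac12(q_0v^2+2q_1vp+q_2p^2)\neq0$, where the $q_i$ depend on $y$. For $f\in W$,
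\[
\{f,\{f,\phi\}\}=q_0f^2+2q_1ff'+q_2f'^2\ \in\ \fa\cap\A .
\]
At a generic point $y_0$, non-zero elements of $\fa\cap\A$ vanish to order at most $m'-1$, and some $f\in W$ vanishes to order exactly $m-1$. For this $f$ the displayed function vanishes to order exactly $2m-4$, $2m-3$ or $2m-2$, the first if and only if $q_2\ne0$. So $2m-4\le m'-1$.

If $m>3$, this forces $m=4$, $m'=5$ and $q_2\ne0$. The fields $\{f,\phi\}$ then project to the vector fields $-(q_1f+q_2f')\partial_y$, which span at least 3 dimensions. These lie in the image of the solvable algebra $\fa$. But a finite-dimensional solvable algebra of vector fields on a line has dimension at most 2.
\end{proof}

\subsection{The case $c=0$}

Write the pair as $\fh\subset\fm\subset\fc$. The Lie algebra $\fg$ generated by $\fm$ is infinite-dimensional, and $\fh$ contains no non-zero ideal of $\fg$. We assume that $d=\dim\fh\ge6$ and prove that the pair is affine.

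\smallskip\noindent{\bf Step 1.} \emph{The algebra $\fh$ is solvable.} Otherwise it contains some $\fs\cong\mathfrak{sl}_2$, and $\fm=\fh\oplus V$ as an $\fs$-module. Let $\mathfrak v$ be the algebra generated by $V$. From $[\fh,V]\subset\fh+V$ we get $[\fh,\mathfrak v]\subset\fh+\mathfrak v$ by induction on the length of brackets, so $\fg=\fh+\mathfrak v$. By Lemma \ref{sl2}, $V$ is not irreducible, and therefore $\fs$ commutes with $\mathfrak v$. The ideal generated by $\fs$ is then $U(\fh)U(\mathfrak v)\fs=U(\fh)\fs\subset\fh$, a contradiction.

By {\bf[b]} we may now assume that $\fh$ is affine, and that $W=\fh\cap\A$ has dimension $m\ge d-3\ge3$. Let $\fa$ be the space of affine elements of $\fm$, and suppose that $\fa\ne\fm$.

\smallskip\noindent{\bf Step 2.} \emph{We may take $\fh=\langle1,y,y^2,p,yp,v\rangle$.} The space $\fa$ is an $\fh$-module containing $\fh$ with codimension at most 1, so it is a subalgebra. By Lie's theorem some $\phi\in\fm\setminus\fa$ spans an $\fh$-invariant line in $\fm/\fa$. At least two independent $f\in W$ act trivially on this line. By \eqref{fphi}, $\phi$ is quadratic in $(v,p)$, and hence $\{W,\phi\}\subset\fa$. If $\fa\cap\A\ne W$, then $\fa=\fh+\fa\cap\A$ is solvable. Lemma \ref{key} gives $m=3$. So $\dim\fh/W=3$, and {\bf[b]} applies.

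\smallskip\noindent{\bf Step 3.} Since $W\subset[\fh,\fh]$, it acts nilpotently on $\fm$. By \eqref{fphi} the elements of $\fm$ are therefore polynomials in $(v,p)$. As $v\in\fh$, we have a decomposition $\fm=\bigoplus\fm_j$ by degree. Every non-zero element of $\fm_j$, $j\ge1$, has a non-zero bracket with $W$, which lies in $\fm_{j-1}$. Hence $\fm_2\neq0$, and $\dim\fm_0$ is 3 or 4.

Suppose that $\fm_0=W$. Let $\fp_j$ consist of the homogeneous polynomials $\phi$ of degree $j$ whose $j$-fold brackets with $W$ lie in $W$. Each $\fp_j$ is finite-dimensional, and by the Jacobi identity $\fp=\bigoplus\fp_j$ is a Lie algebra containing $\fm$. For $0\ne\phi\in\fp_j$ and $f=(y-y_0)^2$, with $y_0$ generic, the function
\[
(\ad f)^j\phi=j!\,\phi(y,f,f')
\]
is a non-zero element of $W$ which vanishes to order at least $j$ at $y_0$. So $j\le2$. Thus $\fg\subset\fp$ is finite-dimensional, a contradiction.

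Suppose that $\dim\fm_0=4$. Then $\fm_1=\langle p,yp,v\rangle$, and $\fm$ is spanned by $\fm_0$, $\fm_1$ and one function $\phi=\frac12(q_0v^2+2q_1vp+q_2p^2)$. The coefficients of $v$ in $\{f,\phi\}$ for $f=1,y,y^2$ are constants:
\[
q_0=k_0,\qquad q_0y+q_1=k_1,\qquad q_0y^2+2q_1y=k_2 .
\]
Then $k_2=2k_1y-k_0y^2$, so $q_0=q_1=0$. It follows that $\fm$ normalizes $\langle1\rangle$, which is then an ideal of $\fg$ inside $\fh$. This last contradiction proves that $\fa=\fm$.

\subsection{The case $c=1$}

Let $x$ be a coordinate on $C$. Write $\K=\fh(x)$ and $\M=\langle\partial_x+\phi\rangle+\fl(x)$, where $\fl$ is the vertical part of $\M$. We assume that $d\ge7$.

Each $\fl(x)$ is a Lie algebra of dimension at least 8, with the subalgebra $\fh(x)$ of codimension 1. It is therefore neither $\mathfrak{sl}_3$ nor $\mathfrak{sp}_4$, and {\bf[b]} provides an abelian ideal $W'$ of dimension $m'\ge4$ and codimension at most 4. An abelian subalgebra of $\fl(x)$ of dimension at least 4 meets $W'$ in at least two dimensions, so it lies in $W'$. Hence $W'$ is intrinsically defined, and it depends analytically on $x$ near a generic value. Bring two independent sections of $W'$ to the form $1,y$ by a contact transformation depending on $x$. Then $\fl$ is affine and $W'=\fl\cap\A$.

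Put $W=\fh\cap\A$, of dimension $m\ge m'-1\ge3$. For a section $f$ of $W$ we have $f_x+\{\phi,f\}\in\fl$, so $\{W,\phi\}\subset\fl+\A$. If $m'=m+1$, then $\fl=\fh+W'$ and $W$ is a proper submodule of $W'$, so $\fl$ is solvable by {\bf[b]}.

If $\phi$ were not affine, Lemma \ref{key} would give $m=3$. Then $m'=4$, the algebra $\fl$ is solvable, and $\dim\fl\le7$. This is a contradiction, so the pair is affine.

\subsection{The linear equation}

In both cases the pair is now affine and $W=\K\cap\A\neq0$. Put $W_1=\M\cap\A$. We have $[\M,W]\subset W_1$, so $W_1\ne W$ by effectiveness. Also $\M\ne\K+W_1$. Indeed, this is clear if $c=1$, and if $c=0$ the right-hand side is a finite-dimensional Lie algebra. Hence $W_1$ has rank $m+1$ and
\[
\M=\K+W_1+\langle T\rangle
\]
for some $T$. If $c=1$, put $T'=T$. If $c=0$, introduce a new variable $x$ and put $T'=\partial_x+T$. Then
\[
\K'=W,\qquad\M'=W_1+\langle T'\rangle
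\]
is a contact pair over the $x$-line. It is infinite, because $\M^{(j)}$ is spanned by $\K$ and the image of $\M'^{(j)}$. Let $E_0=(\C\times J^{m+4})/W$ be the equation given by Lemma \ref{iseq}. It is semi-integrable by Lemma \ref{order}.

Put $s=k-m-4=d-m+1-c$. Then $s\le4$, since $d-m\le3$ if $c=0$ and $d-m\le4$ if $c=1$. The projection
\[
E_0^{0,s}=(\C\times J^k)/W\longrightarrow(C\times J^k)/\K=E
\]
is a submersion with $s$-dimensional fibres, and it maps each $H_i$ isomorphically onto $H_i$. On the preimage of an integral surface of $E$, the distribution $H$ cuts out an integrable distribution of rank 2. So every solution of $E$ is the image of an $s$-parameter family of solutions of $E_0$.

It remains to identify $E_0$. The flow of $T'$ consists of affine transformations, so we may arrange that $T'=\partial_x$ without changing $\A$. Put $W_0=W$. By effectiveness $W_1=W_0+\partial_xW_0$, and the spaces $W_{j+1}=W_j+\partial_xW_j$ have dimension $m+j+1$ because the pair is infinite. Let $R_j$ be the monic operator in $\partial_y$, of order $m+j$, with kernel $W_j$. For $j\ge1$, the operator obtained by differentiating the coefficients of $R_j$ in $x$ has lower order and annihilates $W_{j-1}$. So it equals $\beta_jR_{j-1}$, and $\beta_j\ne0$ because $W_j$ is not constant. Also $R_2=(\partial_y+\alpha)R_1$ for some $\alpha(x,y)$.

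The solutions of $E_0$ are represented by the functions $v(x,y)$ with $v_x\in W_1$. For $u=R_2v$ we find $u_x=\beta_2R_1v$ and $(R_1v)_x=\beta_1R_0v$. Hence
\[
(\partial_y+\alpha)(u_x/\beta_2)=u,
\]
and $x,y,u,u_x,u_y,u_{xx},u_{yy}$ are coordinates on $E_0$. Thus $E_0$ is a linear equation, given in the form found by Darboux \cite{Dar}. Together with Example \ref{nine} below, this proves Theorem \ref{T3}.

\section{The length of the Laplace sequence}

\begin{proof}[Proof of Theorem \ref{T4}]
The function $\ell_P=(P_xP_y-PP_{xy})/P^2$ has a double pole along $P=0$ and no other finite pole. So the $\ell_P$ are linearly independent, and for $0\neq g\in\C(x,y)$,
\[
-(\log g)_{xy}=\sum_P\ord_P(g)\,\ell_P\in\Lambda .
\]
Put $g_j=h_{N-j}$ for $0\le j\le N+1$. Then $g_0=0$ and, by \eqref{toda},
\begin{equation}\label{gj}
g_{j+1}-2g_j+g_{j-1}=-(\log g_j)_{xy},\qquad1\le j\le N .
\end{equation}
Hence $g_j\equiv jg_1$ modulo $\Lambda$, so that $h_0\equiv Ng_1$ and $h_{-1}-h_0\equiv g_1$. This proves the first assertion.

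Now let $g_1\in\Lambda$, and write $g_j=\sum\mu_{P,j}\ell_P$. By \eqref{gj},
\begin{equation}\label{mu}
\mu_{P,j+1}-2\mu_{P,j}+\mu_{P,j-1}=\ord_P g_j,\qquad\mu_{P,0}=0,
\end{equation}
and $\ord_Pg_j=-2$ whenever $\mu_{P,j}\ne0$. Put $\lambda_P=\mu_{P,1}$. Then $\mu_{P,j}=j(\lambda_P-j+1)$ up to and including the first $j\ge1$ for which $\mu_{P,j}=0$. If for some $P$ there is no such $j\le N$, the formula holds for $j=N$ and $j=N+1$. Elimination of $\lambda_P$ then gives {\bf[i]}.

Otherwise every $\lambda_P$ is a non-negative integer, and $\alpha=\prod P^{\lambda_P}$ is a polynomial. Following Darboux \cite{Dar}, put $\tau_0=1$ and $\tau_j=\det(\partial_x^i\partial_y^l\alpha)_{0\le i,l<j}$. Jacobi's identity for determinants gives
\[
\tau_j(\tau_j)_{xy}-(\tau_j)_x(\tau_j)_y=\tau_{j-1}\tau_{j+1}.
\]
By induction from \eqref{gj} it follows that $\tau_j\ne0$ and $g_j=-(\log\tau_j)_{xy}$ for $j\le N+1$. The $\tau_j$ are polynomials, so $\mu_{P,j}=\ord_P\tau_j\ge0$.

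Put $\delta_j=\sum\mu_{P,j}\deg_xP$. Each $\ell_P=-(P_x/P)_y$ is $O(x^{-2})$ as $x\to\infty$ and has no pole along a line $x=\text{const}$. The same is true of $g_j$. Therefore $\sum\ord_P(g_j)\deg_xP\le-2$, and \eqref{mu} gives
\[
\delta_{j+1}-2\delta_j+\delta_{j-1}\le-2,\qquad1\le j\le N .
\]
Since $\delta_0=0$ and $\delta_{N+1}\ge0$, concavity yields $\delta_j\ge j(N+1-j)$. For $j=N$ this is {\bf[ii]}.

Only the factors $P$ of the denominators of $h_0$ and $h_{-1}$ enter these conditions. Factorization and linear algebra therefore produce a finite list of candidates for $N$, and each can be tested by \eqref{toda}.
\end{proof}

\section{Examples}

\begin{Example}
For $u_{xy}+xu_x+nu=0$ we have $h_0=1-n$ and $h_{-1}=-n$. The first case of Theorem \ref{T4} leaves the single candidate $N=n-1$, and indeed $h_j=1-n+j$ for all $j$. For an integer $n\ge1$ the sequence terminates on one side only.
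\end{Example}

\begin{Example}
Any two contact fields which generate an infinite-dimensional algebra define a pair with $c=d=0$, and hence a properly semi-integrable equation of order 4 on $J^5$. For an example of order 6, take
\[
\fh=\langle1,p\rangle,\qquad\fm=\fh+\langle e^y,\ e^vb(p)\rangle .
\]
The pair is effective, because $\fh$ acts faithfully on $\fm/\fh$. Since
\[
(\ad e^y)^j(e^vb)=e^{jy+v}(1+\partial_p)^jb,
\]
it is infinite whenever $e^pb(p)$ is not a polynomial.
\end{Example}

\begin{Example}\label{nine}
Consider the following spaces of vector fields in the $(y,v)$-plane:
\[
\fh=\langle\,\partial_y,\ \partial_v,\ y\partial_v,\ y\partial_y,\ v\partial_v\,\rangle,\qquad
\fm=\fh+\langle\,v\partial_y,\ y^2\partial_v\,\rangle .
\]
Then $\fh$ is a subalgebra and $[\fh,\fm]\subset\fm$. The algebra $\fg$ generated by $\fm$ contains the Hamiltonian fields of all quadratic polynomials and of $y^3$. It therefore contains the algebra $\mathfrak{ham}$ of all polynomial Hamiltonian fields, which is simple, and the pair is infinite.

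A non-zero ideal of $\fg$ inside $\fh$ would contain a translation, as one sees by taking brackets with translations. It would then contain all of $\mathfrak{ham}$, which is impossible. So the pair is effective, and by Theorem \ref{T2} the quotient $J^{10}/\fh$ is a properly semi-integrable equation of order 9.

The pair is not affine. The Lie algebra of affine generating functions maps to the vector fields on the $y$-line, with a solvable kernel. If $\fg$ were conjugate to a subalgebra of it, then $\mathfrak{ham}$ would embed in the vector fields on a line. But $\mathfrak{ham}$ contains the independent commuting fields $\partial_y$ and $\partial_v$, whereas commuting vector fields on a line are proportional. The bound 10 in Theorem \ref{T3} is therefore sharp.
\end{Example}

\end{document}
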